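\documentclass[11pt,twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\cyl}{cyl}
\DeclareMathOperator{\supp}{supp}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal{H}^{d-1}}
\newcommand{\cL}{\mathcal{L}^d}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
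\newcommand{\be}{\mathbf{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\title{\huge The maximal flow through a domain of $\RR^d$:\\
laws of large numbers without moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:}
We study the maximal flow $\phi_n$ between two disjoint open parts $\G^1$,
$\G^2$ of the boundary of a domain $\Om\subset\RR^d$, for first passage
percolation on $\ZZ^d/n$. Cerf and Th\'eret proved that $\phi_n/n^{d-1}$
converges almost surely to a continuous min-cut $\phi_\Om$ if the capacities
have an exponential moment, $\Om$ is Lipschitz and piecewise $C^1$, and
$d(\G^1,\G^2)>0$. We prove this convergence with no moment condition, for every
domain with a continuous boundary. Infinite capacities are allowed as long as
they are subcritical. When $\G^1$ and $\G^2$ touch, we show that
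$\phi_n=\phi_\Om n^{d-1}+\kappa_n+o(n^{d-1})$, where $\kappa_n$ is the flow
carried by the edges of large capacity alone, and we find the sharp moment
conditions under which $\kappa_n$ is negligible. We also prove a law of large
numbers for every stationary ergodic family of integrable capacities.

\section{First definitions and main results}

Let $d\geq2$. We write $\ZZ^d_n=\ZZ^d/n$, and $\EE^d_n$ for the set of edges
$\langle x,y\rangle$ between nearest neighbours of $\ZZ^d_n$. Each edge $e$ has a
capacity $t(e)\in[0,+\infty]$. Unless stated otherwise, the capacities are
independent with a common law $\Lambda$. An edge is in a set of vertices $V$ if
both its endpoints are. For $V$ finite and $A,B\subset V$ disjoint, the max-flow
min-cut theorem gives the maximal flow from $A$ to $B$ in $V$ as
\begin{equation}\label{e:flow}
\phi(A\to B\text{ in }V)=\min\Big\{\sum_{e=\langle x,y\rangle\text{ in }V}
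t(e)\,|u(x)-u(y)|\ \Big|\ u:V\to\RR,\ u_{|A}=1,\ u_{|B}=0\Big\},
\end{equation}
with $\infty\cdot0=0$. By considering level sets, one sees that the minimum is
attained by a function with values in $\{0,1\}$. We take \eqref{e:flow} as our
definition.

Let $\Om\subset\RR^d$ be open, with boundary $\G$, and let $\G^1,\G^2\subset\G$.
We discretise these sets as in \cite{CT}:
\begin{align*}
\Om_n&=\{x\in\ZZ^d_n\mid d_\infty(x,\Om)<1/n\},\qquad
\G_n=\{x\in\Om_n\mid \exists y\notin\Om_n,\ \langle x,y\rangle\in\EE^d_n\},\\
\G^i_n&=\{x\in\G_n\mid d_\infty(x,\G^i)<1/n,\ d_\infty(x,\G^{3-i})\geq1/n\},
\qquad i=1,2 .
\end{align*}
Our object of study is $\phi_n=\phi(\G^1_n\to\G^2_n\text{ in }\Om_n)$. We write
$\phi_n(t')$ for the same flow computed with other capacities $t'$. The
following hypotheses are in force throughout the paper.
\begin{itemize}
\item[(H1)] $\Om$ is bounded and connected. Near each point of $\G$, in some
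orthonormal frame, $\Om$ coincides with the strict subgraph of a continuous
function.
\item[(H2)] $\G^1$ and $\G^2$ are non-empty, disjoint and open in $\G$, and their
relative boundaries satisfy $\cH(\p_\G\G^1)=\cH(\p_\G\G^2)=0$.
\item[(H3)] Near each point of the \emph{contact set}
$Z=\ov{\G^1}\cap\ov{\G^2}$, the function in (H1) can be chosen Lipschitz.
\end{itemize}
Every bounded Lipschitz domain satisfies (H1) and (H3). If $d(\G^1,\G^2)>0$, then
(H3) is void, and $\G$ may have cusps or infinite area. Let $p_c(d)$ be the
threshold of bond percolation on $\ZZ^d$. The constant $\phi_\Om$ below is the
continuous min-cut of \cite{CT}; it is defined in section \ref{s:phi}.

\begin{thm}\label{t:main}
Suppose that $d(\G^1,\G^2)>0$, and let $\Lambda$ be any law on $[0,+\infty]$ with
$\Lambda(\{+\infty\})<p_c(d)$. Then
$$\lim_{n\to\infty}\frac{\phi_n}{n^{d-1}}=\phi_\Om<+\infty\qquad\text{a.s.}$$
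The limit is positive if and only if $\Lambda(\{0\})<1-p_c(d)$.
\end{thm}

Cerf and Th\'eret ask in \cite[section 3.2]{CT} whether the condition
$d(\G^1,\G^2)>0$ is needed. Without it, Theorem \ref{t:main} turns out to be
false, and we can identify the correction. Fix $M>0$ such that
$\Lambda(]M,+\infty])<p_c(d)$. Call an edge \emph{heavy} if $t(e)>M$, and
\emph{light} otherwise. Let
$$\kappa_n=\phi_n\big(t\,\ind_{t>M}\big)$$
be the maximal flow through the heavy edges alone.

\begin{thm}\label{t:exp}
Suppose only that $\Lambda(\{+\infty\})<p_c(d)$. For every $\eps>0$ there are
$C,c>0$ such that, for all $n$,
\begin{gather}
\PP\big[\kappa_n+(\phi_\Om-\eps)n^{d-1}\leq\phi_n\leq
\kappa_n+(\phi_\Om+\eps)n^{d-1}\big]\geq1-Ce^{-cn},\label{e:exp1}\\
\PP\big[\phi_n\leq(\phi_\Om-\eps)n^{d-1}\big]\leq Ce^{-cn^{d-1}}.\label{e:exp2}
\end{gather}
In particular, $\phi_n/n^{d-1}\to\phi_\Om$ a.s.\ (respectively in probability) if
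and only if $\kappa_n/n^{d-1}\to0$ a.s.\ (respectively in probability). The
finiteness of $\phi_\Om$ and the criterion for its positivity remain valid.
\end{thm}

For $s\in[0,d-1]$, we say that the contact has \emph{order $s$} if, for
$r\in\,]0,1]$, the set $\{z\in\G^1\mid d(z,\G^2)\leq r\}$ can be covered by
$O(r^{-s})$ balls of radius $r$. By (H3), the contact always has order $d-1$. If
$\Om$, $\G^1$ and $\G^2$ are polyhedral, it has order $d-2$.

\begin{thm}\label{t:contact}
Let $\Lambda$ be a law on $[0,+\infty[$, and suppose that the contact has order
$s$.
\begin{itemize}
\item[(i)] If $\int x^{(s+1)/(d-1)}\,d\Lambda(x)<\infty$, then
$\phi_n/n^{d-1}\to\phi_\Om$ a.s.
\item[(ii)] If $s<d-1$ and $\Lambda(]x,+\infty[)=o(x^{-s/(d-1)})$ as
$x\to\infty$, then $\phi_n/n^{d-1}\to\phi_\Om$ in probability.
\item[(iii)] For each $s\in[0,d-1[$ there are sets $\G^1,\G^2$ on the boundary of
the unit cube, with a contact of order $s$, for which the conditions on $\Lambda$
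in (i) and (ii) are also necessary.
\end{itemize}
\end{thm}

Thus a moment of order $d/(d-1)$ suffices in every geometry, and no smaller
exponent does. For a contact of order $d-2$, the sharp condition is a finite
mean. The almost sure convergences above come from summable bounds, so they hold
however the different values of $n$ are coupled. In (iii), the capacities for
different $n$ may be independent, or may all be obtained by rescaling one family
on $\ZZ^d$.

Our last result does not require independence. By \emph{stationary capacities} we
mean the following data: a probability space $(\cX,\mathcal F,\PP)$ with
$\mathcal F$ countably generated, an ergodic measure preserving action
$(\theta_z)_{z\in\ZZ^d}$, and non-negative \emph{integrable} variables
$t_1,\dots,t_d$. The edge $\langle x,x+\be_i/n\rangle$ then has capacity
$t_i(\theta_{nx}\omega)$, where $(\be_i)$ is the canonical basis.

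\begin{thm}\label{t:stat}
For any stationary capacities, there is a constant $\phi^*\leq\phi_\Om$ such that
$\phi_n/n^{d-1}\to\phi^*$ in $L^1$. If $d(\G^1,\G^2)>0$, the convergence also
holds a.s. If the edges of positive capacity form a.s.\ at most one infinite
cluster, then $\phi^*=\phi_\Om$.
\end{thm}

The inequality $\phi^*\leq\phi_\Om$ can be strict, see Remark \ref{r:strict}.

\begin{rem}
Take for $\Om$ the box $]0,3[^{d-1}\times]0,1[$, and for $\G^1,\G^2$ its open top
and bottom faces. If $\Lambda(\{+\infty\})\geq p_c(d)$, then
$\PP[\phi_n=+\infty]$ stays bounded away from $0$, by Kesten's finite size
criterion \cite[Theorem 5.1]{Ke82}. So the hypothesis on $\Lambda$ in Theorem
\ref{t:main} is optimal. The condition on $\p_\G\G^i$ in (H2) cannot be removed
either. If we replace $\G^1$ by a dense open subset of the top face with small
area, then $\phi_n$ is unchanged while $\phi_\Om$ becomes small.
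\end{rem}

\section{Computation of $\phi_\Om$}\label{s:phi}

\subsection{Geometric notations}

We denote by $\cL$ the Lebesgue measure and by $\cH$ the Hausdorff measure. By
(H1), $\cL(\G)=0$. The letters $C,c$ stand for positive constants which do not
depend on $n$ and may change from line to line. We set
$$W^i=\{x\in\RR^d\mid d(x,\G^i)<\min(1,d(x,\G\smallsetminus\G^i))\},\qquad
U=\Om\cup W^1\cup W^2 .$$
The sets $W^1,W^2$ are open and disjoint, and $W^i\cap\G=\G^i$. For small
$\delta>0$, let
$$O_\delta=\{x\mid d(x,Z)<\delta\},\qquad
K^i_\delta=\ov{\G^i}\smallsetminus O_\delta,\qquad
S_n=(\G^1_n\cup\G^2_n)\cap O_{2\delta},$$
with $O_\delta=\varnothing$ if $Z=\varnothing$. The compact sets $K^1_\delta$ and
$K^2_\delta$ are disjoint. For large $n$, the points of
$\G^i_n\smallsetminus S_n$ are within distance $\sqrt d/n$ of $K^i_\delta$. We
define
$$\phi_n^\delta=\phi(\G^1_n\smallsetminus S_n\to\G^2_n\smallsetminus S_n
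\text{ in }\Om_n).$$
Since $Z\subset\p_\G\G^1$, (H2) and (H3) give $\cH(\G\cap O_{\delta})\to0$ as
$\delta\to0$. By (H3), a ball of radius $1/n$ centred on $\G$ near $Z$ contains a
part of $\G$ of area at least $cn^{1-d}$. Hence, for $n\geq n_0(\delta)$,
\begin{equation}\label{e:Sn}
|S_n|\leq m(\delta)\,n^{d-1},\qquad\text{where }
m(\delta)=C\cH(\G\cap O_{3\delta})\xrightarrow[\delta\to0]{}0 .
\end{equation}

\subsection{Flow in a cylinder}

Here we work on $\ZZ^d$. Let $v$ be a unit vector, and $A$ a closed unit
hypersquare centred at $0$ and orthogonal to $v$. For an integer $p\geq1$, let
$\cyl_p=\{x+hv\mid x\in pA,\ |h|\leq\sqrt p\}$. Its top (respectively bottom) is
the set of its vertices from which an edge leaves $\cyl_p$ through the face
$pA+\sqrt p\,v$ (respectively $pA-\sqrt p\,v$). Let $f_p(v)$ be the maximal flow
from the top to the bottom in $\cyl_p$, divided by $p^{d-1}$. The only result on
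maximal flows that we borrow is the following case of
\cite[Theorems 2.4 and 2.6]{RT18}.

\begin{thm}[Rossignol and Th\'eret]\label{t:RT}
Suppose that $\Lambda(\{+\infty\})<p_c(d)$. Then $f_p(v)$ converges a.s.\ to a
finite constant $\nu_\Lambda(v)$, which is positive if and only if
$\Lambda(\{0\})<1-p_c(d)$. If laws $\Lambda_m$ with
$\Lambda_m(\{+\infty\})<p_c(d)$ converge weakly to $\Lambda$ on $[0,+\infty]$, then
$\nu_{\Lambda_m}\to\nu_\Lambda$ uniformly on the unit sphere.
\end{thm}

For integrable laws, $\nu_\Lambda$ is the flow constant used in \cite{CT}; see
\cite[section 2]{RT18}. We extend it to $\RR^d$ by homogeneity.

\subsection{Definition of $\nu$ for stationary capacities}

For a random variable $g$ on $\cX$, we set
$$D_ig=g\circ\theta_{\be_i}-g,\qquad D_i^*g=g\circ\theta_{-\be_i}-g,\qquad
g[x]=g(\theta_{nx}\omega)\quad(x\in\ZZ^d_n).$$
The set of \emph{stationary streams} is
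$$\cS=\Big\{\sigma\in L^1(\PP)^d\ \Big|\ |\sigma_i|\leq t_i\text{ for all }i,\quad
\sum_iD_i^*\sigma_i=0\Big\}.$$
We define a seminorm on $L^\infty(\PP)^d$ by
$$N(\xi)=\inf_{\chi\in L^\infty(\PP)}\ \sum_i\EE\big[t_i\,|\xi_i+D_i\chi|\big],$$
and we denote by $\nu$ its restriction to the constant vectors $\xi\in\RR^d$.

\begin{lem}\label{l:dual}
For every $\xi\in L^\infty(\PP)^d$, we have
$N(\xi)=\max_{\sigma\in\cS}\EE[\sigma\cdot\xi]$.
\end{lem}
\begin{proof}
If $\sigma\in\cS$, then $\EE[\sigma\cdot D\chi]=\sum_i\EE[\chi D_i^*\sigma_i]=0$
for all bounded $\chi$, so $\EE[\sigma\cdot\xi]\leq N(\xi)$. Conversely, the
Hahn--Banach theorem gives a linear form $L$ with $|L|\leq N$ and $L(\xi)=N(\xi)$.
We have $|L(\ind_B\be_i)|\leq\EE[t_i\ind_B]$ for every event $B$. By the
Radon--Nikodym theorem, $L(g)=\EE[\sigma\cdot g]$ for some $\sigma$ with
$|\sigma_i|\leq t_i$. Finally $N(D\chi)=0$, hence $L(D\chi)=0$, for all bounded
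$\chi$. This means that $\sum_iD_i^*\sigma_i=0$.
\end{proof}

\begin{lem}\label{l:cyl}
For stationary capacities, the sequence $(f_p(v))_p$ is uniformly integrable and
$\EE f_p(v)\to\nu(v)$.
\end{lem}
\begin{proof}
Let $h=\sqrt p$. For each $i$, the cylinder contains $2hp^{d-1}(1+o(1))$ edges
parallel to $\be_i$. Let $\chi$ be bounded and $b=1+\|\chi\|_\infty$. For large
$p$, the function
$$x\mapsto\frac{v\cdot x+\chi[x]+h-b}{2h-2b}$$
is at least $1$ on the top and at most $0$ on the bottom. Truncating it to $[0,1]$
and using \eqref{e:flow}, we get
$$f_p(v)\leq\frac{1}{(2h-2b)p^{d-1}}\sum_{x\in\cyl_p}\sum_i
\big(t_i|v_i+D_i\chi|\big)[x].$$
This proves the uniform integrability, and $\limsup\EE f_p(v)\leq\nu(v)$.

Next choose $\sigma\in\cS$ with $v\cdot\EE\sigma=\nu(v)$. For a function $g$, let
$Q(g)=\sum\sigma_i[x](g(x+\be_i)-g(x))$, the sum being over the edges
$\langle x,x+\be_i\rangle$ in $\cyl_p$. Let $u$ be a minimiser in \eqref{e:flow}
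with values in $\{0,1\}$, and $\ell(x)=(v\cdot x+h)/2h$. Then
$$p^{d-1}f_p(v)\geq Q(\ell)+Q(u-\ell),\qquad
\EE Q(\ell)=(\nu(v)+o(1))p^{d-1}.$$
Sum $Q(u-\ell)$ by parts. The coefficient of $(u-\ell)(x)$ vanishes unless $x$ has
a neighbour outside $\cyl_p$, and it is bounded by $\sum_{e\ni x}t(e)$. On the
$O(p^{d-1})$ vertices of the top and the bottom, $|u-\ell|\leq1/2h$. The other
vertices concerned are $O(hp^{d-2})$ in number, and $|u-\ell|\leq1$ there. Thus
$\EE|Q(u-\ell)|=o(p^{d-1})$.
\end{proof}

Together with Theorem \ref{t:RT}, this has two consequences. First,
$\nu=\nu_\Lambda$ for i.i.d.\ bounded capacities. By continuity in $\Lambda$,
every $\nu_\Lambda$ is therefore a seminorm, and so it is either zero or a norm.
Second, let $t$ be i.i.d.\ with law $\Lambda$, and let $\wt t\leq t$ be stationary
(hence integrable) capacities, with constant $\wt\nu$. Then the reverse Fatou
lemma for uniformly integrable sequences gives
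\begin{equation}\label{e:nutilde}
\wt\nu\leq\nu_\Lambda .
\end{equation}

\subsection{Continuous min-cut}

In the i.i.d.\ case, $\nu$ now stands for $\nu_\Lambda$. For a Borel set
$F\subset\Om$, let $F^+=F\cup(W^1\smallsetminus\Om)$. We call $F$ admissible if
$F^+$ has finite perimeter in $U$. We write $\p^*$ for the reduced boundary and
$v_F$ for the exterior normal (see \cite{AFP}), and we set
$$\cI_\Om(F)=\int_{U\cap\p^*F^+}\nu(v_{F^+})\,d\cH,\qquad
\phi_\Om=\inf\{\cI_\Om(F)\mid F\text{ admissible}\}.$$
Splitting $U\cap\p^*F^+$ along $\Om$, $\G^2$ and $\G^1$, we find
$$\cI_\Om(F)=\int_{\Om\cap\p^*F}\nu(v_F)\,d\cH+\int_{\G^2\cap\p^*F}\nu(v_F)\,d\cH
+\int_{\G^1\cap\p^*(\Om\smallsetminus F)}\nu(v_{\Om\smallsetminus F})\,d\cH .$$
If $\Om$ is Lipschitz, $F$ is admissible exactly when it has finite perimeter in
$\Om$. So $\phi_\Om$ is the constant of \cite{CT} whenever the latter is defined.

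\begin{lem}\label{l:coarea}
Let $w:\RR^d\to[0,1]$ be smooth, equal to $1$ near $K^1_\delta$ and to $0$ near
$K^2_\delta$. Then admissible sets exist, and
$$\phi_\Om\leq\int_\Om\nu(\nabla w)\,dx+\max_{|v|=1}\nu(v)\;\cH(\G\cap O_\delta)
<\infty .$$
\end{lem}
\begin{proof}
By Sard's theorem and the coarea formula, there is a regular value
$r\in\,]0,1[$ of $w$ such that
$\int_{\Om\cap\{w=r\}}\nu(\nabla w/|\nabla w|)\,d\cH\leq\int_\Om\nu(\nabla w)\,dx$.
Let $F=\Om\cap\{w>r\}$. The topological boundary of $F^+$ in $U$ is contained in
$(\Om\cap\{w=r\})\cup(\G\cap O_\delta)$, which has finite area. Hence $F$ is
admissible, and $\cI_\Om(F)$ satisfies the stated bound.
\end{proof}

\section{State of the art}

\subsection{Existing laws of large numbers}

Flows through boxes were studied by Kesten \cite{Ke87}, Zhang \cite{Zh00,Zh18}, and
Rossignol and Th\'eret \cite{RT10}. The exponent $d/(d-1)$ appears in \cite{RT10}
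as a sufficient condition for the almost sure convergence of a flow between the
two halves of the boundary of a cylinder. For flat cylinders, Theorem \ref{t:RT}
removed all moment conditions. For general domains, the best result we know is
the following one, which relies on the large deviation estimates of
\cite{CTinf,CTsup}.

\begin{thm}[Cerf and Th\'eret \cite{CT}]\label{t:CT}
Assume (H1) and (H2). Assume moreover that $\Om$ is Lipschitz, that $\G$ is
contained in finitely many mutually transverse oriented $C^1$ hypersurfaces, that
$d(\G^1,\G^2)>0$, and that $\Lambda$ has an exponential moment. Then the
conclusions of Theorem \ref{t:main} hold.
\end{thm}

Later works describe the maximal streams and the minimal cutsets \cite{CT14}, and
prove large deviation principles \cite{DT1,DT2}. They keep these geometric
hypotheses and assume bounded capacities. Dembin \cite{De} treats the flow from a
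convex set to infinity, under an exponential moment. The bound \eqref{e:exp2} was
obtained in \cite{CTinf} for piecewise $C^1$ domains, under an exponential moment.

Related energies are studied in homogenisation theory. Stationary coefficients
bounded above and below are treated in \cite{BP13,BR}, and integrable weights
bounded below in \cite{RZ}. Planar Bernoulli models with null or infinite
coefficients are treated in \cite{BP12,Sc}. Theorem \ref{t:stat} assumes no lower
bound on the capacities.

\subsection{Sketch of the proofs}

Our proofs do not use Theorem \ref{t:CT}. They consist of three steps.

\medskip\noindent
{\bf First step:} We relax the min-cut problem to functions of a point $x$ and of
the environment $\omega$, and we show that smooth functions are enough (section
\ref{s:approx}). This takes the place of the polyhedral approximation of
\cite{CT}. It adapts the classical method of local translations and convolutions.

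\medskip\noindent
{\bf Second step:} We prove Theorem \ref{t:stat} (section \ref{s:stat}). For the
upper bound, we add correctors to a smooth function. For the lower bound, we test
a minimal cut against stationary streams. No bound on the size of this cut is
needed, because weak compactness suffices. Correctors and the duality of Lemma
\ref{l:dual} are standard in homogenisation \cite{JKO}. The weak limit that we use
is a lattice version of the stochastic two-scale limit of Zhikov and Piatnitski
\cite{ZP}.

\medskip\noindent
{\bf Third step:} We return to independent capacities (sections \ref{s:iid} and
\ref{s:contact}). The idea of bypassing subcritical clusters of heavy edges is
taken from \cite{RT18}. We use it to replace $t$ by dependent but integrable
capacities, to which the second step applies. The lower deviations come from an
elementary sprinkling inequality, in the spirit of \cite{ACCFR}.

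\section{Smooth approximation}\label{s:approx}

In this section and the next one, the capacities are stationary. Let $\cU$ be the
set of the measurable functions $u:U\times\cX\to[0,1]$ such that
$$t_iD_iu=0\ \text{ a.e., for all }i,\qquad
u=1\text{ on }(W^1\smallsetminus\Om)\times\cX,\qquad
u=0\text{ on }(W^2\smallsetminus\Om)\times\cX .$$
The operators $D_i$ act on $\omega$, while $\nabla$ and $\di$ act on $x$. For $V$
open, let $\cT(V)$ be the set of the finite sums
$$f(x,\omega)=\sum_k\psi_k(x)\sigma^k(\omega),\qquad\sigma^k\in\cS,\quad
\psi_k\in C_c^\infty(V),\quad\psi_k\geq0,\quad\sum_k\psi_k\leq1 .$$
This set is stable under $f\mapsto-f$. We define
$$J(u)=\sup_{f\in\cT(U)}\int_U\EE[u\,\di f]\,dx,\qquad
\phi^*=\inf_{u\in\cU}J(u).$$

\begin{prop}\label{p:approx}
Let $u\in\cU$ and $\delta,\eps>0$. There is a function
$w:\RR^d\times\cX\to[0,1]$, smooth in $x$ with uniformly bounded first and second
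derivatives, such that:
\begin{itemize}
\item[(a)] almost surely, $t_iD_iw(x,\cdot)=0$ for all $x$ and $i$;
\item[(b)] $w=1$ on a non-random neighbourhood of $K^1_\delta$, and $w=0$ on a
non-random neighbourhood of $K^2_\delta$;
\item[(c)] $\int_\Om N(\nabla w(x,\cdot))\,dx\leq J(u)+\eps$.
\end{itemize}
If $u$ does not depend on $\omega$, neither does $w$.
\end{prop}

\begin{proof}
We may assume that $J(u)<\infty$. We extend $u$ by $0$ outside $U$. Fix
$b\in C_c^\infty(\RR^d,[0,1])$ equal to $1$ near $K^1_\delta$ and to $0$ near
$K^2_\delta$.

\medskip\noindent
{\bf $\bullet$ Removal of the relative boundaries.}
The compact set $Z'=\p_\G\G^1\cup\p_\G\G^2$ is $\cH$-null. Cover it by finitely
many open balls $B(z_l,r_l)$ with $\sum_lr_l^{d-1}$ small. Let $\rho$ be a smooth
function with values in $[0,1]$, equal to $1$ on $B(0,1)$ and supported in
$B(0,2)$. Set $\zeta(x)=1-\prod_l(1-\rho((x-z_l)/r_l))$. Then $\zeta=1$ near $Z'$,
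and we can make
\begin{equation}\label{e:zeta}
\int_{\RR^d}\big(|\nabla\zeta|+\zeta|\nabla b|\big)\,dx
\end{equation}
as small as we wish.

\medskip\noindent
{\bf $\bullet$ Local translations.}
The compact set $\ov\Om\cap\supp(1-\zeta)$ misses $Z'$. By (H1), each of its
points $z$ is the centre of a closed ball $B$ which has one of the following
properties, for some vector $v$ with $|v|\leq1$ and all small $\tau>0$:
\begin{itemize}
\item[-] $z\in\Om$, $B\subset\Om$ and $v=0$;
\item[-] $z\in\G^i$, $B\subset W^i$ and
$(B\cap\G)+\tau v\subset W^i\smallsetminus\ov\Om$;
\item[-] $z\in\G$, $B$ misses $\ov{\G^1}\cup\ov{\G^2}$, and
$(B\cap\ov\Om)+\tau v\subset\Om$.
\end{itemize}
In all cases $(B\cap\ov\Om)+\tau v\subset U$ for small $\tau$. We keep finitely
many of these balls $B_j$, with vectors $v_j$, whose interiors cover the compact
set. Multiplying a partition of unity by $1-\zeta$, we obtain smooth functions
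$\alpha_j\geq0$ supported in $B_j$, such that $\sum_j\alpha_j\leq1-\zeta$, with
equality near $\ov\Om$.

Given a small $\tau$, choose $\eta\in\,]0,\tau]$ such that the above inclusions
remain true when $\tau v_j$ is replaced by any point of $B(\tau v_j,2\eta)$. Let
$\rho_j$ be a smooth probability density supported in $B(\tau v_j,\eta)$. We set
$$u_j(x,\omega)=\int u(x+y,\omega)\rho_j(y)\,dy,\qquad
w=\sum_j\alpha_ju_j+\zeta b .$$
Then $0\leq w\leq1$, the derivatives of $w$ are bounded, and (a) holds. Let
$z\in K^1_\delta$. Every ball $B_j$ containing $z$ is centred on $\G^1$, so
$u_j=1$ within distance $\eta$ of $z$. Hence $w=\sum_j\alpha_j+\zeta=1$ near $z$.
In the same way $w=0$ near $K^2_\delta$. This proves (b).

\medskip\noindent
{\bf $\bullet$ Estimate of the capacity.}
On $\Om$ we have $\sum_j\nabla\alpha_j=-\nabla\zeta$, so $\nabla w=g+g'$ with
$$g=\sum_j\alpha_j\nabla u_j,\qquad
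g'=\sum_j(u_j-u)\nabla\alpha_j+(b-u)\nabla\zeta+\zeta\nabla b .$$
As $\tau\to0$, $u_j(\cdot,\omega)\to u(\cdot,\omega)$ in $L^1(\Om)$ for every
$\omega$. Since $N(\xi)\leq\sum_i\EE[t_i|\xi_i|]$, dominated convergence shows that
$\limsup_{\tau\to0}\int_\Om N(g')\,dx$ is at most $\sum_i\EE t_i$ times
\eqref{e:zeta}.

The map $x\mapsto g(x,\cdot)$ is Lipschitz with values in $L^\infty(\PP)^d$.
Applying Lemma \ref{l:dual} at the centres of small disjoint cubes which almost
fill $\Om$, we get
$$\int_\Om N(g)\,dx=\sup_{f\in\cT(\Om)}\int\EE[g\cdot f]\,dx .$$
For $f=\sum_k\psi_k\sigma^k\in\cT(\Om)$, an integration by parts gives
$$\int\EE[g\cdot f]\,dx=-\int\EE[u\,\di\wt f\,]\,dx,\qquad
\wt f=\sum_k\Big(\sum_j\rho_j*(\alpha_j\psi_k)\Big)\sigma^k .$$
The coefficients of $\wt f$ are non-negative and compactly supported in $U$. Their
sum is at most $\sum_j\rho_j*\alpha_j\leq1+C\tau$, where $C$ depends only on the
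$\alpha_j$. Thus $-\wt f/(1+C\tau)\in\cT(U)$, and
$\int_\Om N(g)\,dx\leq(1+C\tau)J(u)$. We obtain (c) by choosing first $\zeta$ and
then $\tau$.
\end{proof}

\begin{prop}\label{p:ident}
We have $\phi_\Om=\inf\{J(u)\mid u\in\cU\text{ non-random}\}$, hence
$\phi^*\leq\phi_\Om$. If the edges of positive capacity form a.s.\ at most one
infinite cluster, then $\phi^*=\phi_\Om$.
\end{prop}
\begin{proof}
If $f\in\cT(U)$, then $\EE f(x,\cdot)\cdot v\leq\nu(v)$ for all $x$ and $v$, by
Lemma \ref{l:dual}. The Gauss--Green formula then gives
$J(\ind_{F^+})\leq\cI_\Om(F)$ for every admissible $F$. Conversely, let $u\in\cU$
be non-random. Proposition \ref{p:approx} and Lemma \ref{l:coarea} give
$\phi_\Om\leq J(u)+\eps+C\cH(\G\cap O_\delta)$. We let $\eps$ and $\delta$ go to
$0$ to obtain the first assertion.

Let $P$ be the cluster of the origin in $\ZZ^d$ for the edges of positive capacity,
and let $I=\{|P|=\infty\}$. Let $\sigma\in\cS$. The function $\ind_I$ takes the
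same value at both ends of an edge on which $\sigma\neq0$, so
$\sigma\ind_I\in\cS$. We claim that $\EE[\sigma\ind_I]=\EE\sigma$. Let $z$ be the
lexicographically smallest point of $P$ when $P$ is finite, and let
$\chi=-z_j\ind_{|P|\leq m}$. This variable is bounded, and
$D_i\chi=\ind_{i=j}\ind_{|P|\leq m}$ on $\{t_i>0\}$. Therefore
$0=\EE[\sigma\cdot D\chi]=\EE[\sigma_j\ind_{|P|\leq m}]$. The claim follows by
letting $m\to\infty$.

Assume now that there is at most one infinite cluster, and let $u\in\cU$. Suppose
that $\PP(I)>0$. For almost every $x$, the function
$z\mapsto u(x,\theta_z\omega)$ is a.s.\ constant on the infinite cluster. This
constant is invariant under the shifts, so it is a.s.\ equal to
$\ov u(x)=\EE[u(x,\cdot)\mid I]$, and $\ov u\in\cU$. If $\PP(I)=0$, let $\ov u$ be
any non-random element of $\cU$. In both cases, for $f\in\cT(U)$, we have
$f\ind_I\in\cT(U)$ and
$$\int\EE[u\,\di(f\ind_I)]\,dx=\int\ov u\;\EE[\di(f\ind_I)]\,dx
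=\int\ov u\;\EE[\di f]\,dx .$$
Hence $J(u)\geq J(\ov u)\geq\phi_\Om$.
\end{proof}

\section{Stationary capacities}\label{s:stat}

We use the multiparameter ergodic theorem \cite[Chapter 6]{Kr} in the following
form. If $g\in L^1(\PP)$, then almost surely, for every $h$ which is either the
indicator function of a box or continuous with compact support,
\begin{equation}\label{e:erg}
n^{-d}\sum_{x\in\ZZ^d_n}h(x)\,g[x]\longrightarrow\EE g\int h\,dx .
\end{equation}
For each such $h$, the convergence also holds in $L^1$. Since $\cL(\G)=0$, we may
restrict the sum to $\Om_n$ and the integral to $\Om$.

\subsection{Upper bound}

\begin{lem}\label{l:upper}
Let $u\in\cU$ and $\delta,\eps>0$. There are finitely many non-negative
$\psi_k\in C_c^\infty(\RR^d)$, non-negative bounded variables $g_{k,i}$, and an
integer $n_0$ such that, a.s., for all $n\geq n_0$,
\begin{equation}\label{e:upper}
\frac{\phi_n^\delta}{n^{d-1}}\leq\frac1{n^d}\sum_{x\in\Om_n}\sum_{k,i}
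\psi_k(x)\,(t_ig_{k,i})[x],\qquad
\sum_{k,i}\EE[t_ig_{k,i}]\int_\Om\psi_k\,dx\leq J(u)+2\eps .
\end{equation}
If $u$ is non-random and $\omega$ is a family of variables indexed by the edges of
$\ZZ^d$, the $g_{k,i}$ can be chosen to depend on finitely many of these variables.
\end{lem}
\begin{proof}
Take $w$ from Proposition \ref{p:approx}, and let $\eta>0$. Let $(\psi_k)$ be a
finite smooth partition of unity on $\ov\Om+B(0,\sqrt d)$. Pick
$x_k\in\supp\psi_k$ and set $\xi^k=\nabla w(x_k,\cdot)$. We take the supports so
small that $\|\nabla w(x,\cdot)-\xi^k\|_\infty\leq\eta$ on $\supp\psi_k$, and that
$\xi^k=0$ whenever $\supp\psi_k$ meets $K^1_\delta\cup K^2_\delta$. Choose bounded
variables $\chi_k$ such that
$$\sum_i\EE\big[t_i|\xi^k_i+D_i\chi_k|\big]<N(\xi^k)+\eta,$$
with $\chi_k=0$ if $\xi^k=0$. Define
$$u_n(x)=w(x,\theta_{nx}\omega)+\frac1n\sum_k\psi_k(x)\chi_k[x].$$
For large $n$, $u_n=1$ on $\G^1_n\smallsetminus S_n$ and $u_n=0$ on
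$\G^2_n\smallsetminus S_n$. If $t_i[x]>0$, property (a) gives
$w(x+\be_i/n,\theta_{nx+\be_i}\omega)=w(x+\be_i/n,\theta_{nx}\omega)$. In that
case, uniformly in $x$ and $\omega$,
$$n\big(u_n(x+\be_i/n)-u_n(x)\big)=\p_iw(x,\theta_{nx}\omega)
+\sum_k\psi_k(x)(D_i\chi_k)[x]+O(1/n).$$
By \eqref{e:flow}, the first inequality holds for large $n$ with
$g_{k,i}=|\xi^k_i+D_i\chi_k|+2\eta$. Moreover
$$\sum_{k,i}\EE[t_ig_{k,i}]\int_\Om\psi_k\,dx\leq\int_\Om N(\nabla w)\,dx+C\eta,$$
where $C$ depends only on $\cL(\Om)$ and the $\EE t_i$. This gives the second
inequality for small $\eta$.

In the situation of the last assertion, the $\xi^k$ are non-random. We replace
$\chi_k$ by its conditional expectation given the variables in a large box. By
martingale convergence and dominated convergence, the strict inequality required
of $\chi_k$ is preserved.
\end{proof}

\subsection{Lower bound}

\begin{prop}\label{p:lower}
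Almost surely, $\liminf_n\phi_n/n^{d-1}\geq\phi^*$.
\end{prop}
\begin{proof}
Let $\cS_0$ be a countable $L^1$-dense subset of $\cS$. Using only streams of
$\cS_0$ in the definition of $J$ does not change its value. Let $\mathcal B$ be a
countable algebra generating $\mathcal F$. Let $\cG$ be a countable $\QQ$-vector
space of integrable functions, dense in $L^1(\PP)$ and stable under the shifts,
which contains $1$, the components of the elements of $\cS_0$, and the functions
$t_i\ind_B$ for $B\in\mathcal B$.

We fix $\omega$ such that \eqref{e:erg} holds for $g$ and $|g|$ for all $g\in\cG$,
and such that the elements of $\cS_0$ satisfy the constraints defining $\cS$ at
every $\theta_z\omega$. We may assume that the lower limit is finite, and we work
along a subsequence which realises it. Let $u_n:\Om_n\to\{0,1\}$ be a minimiser
for $\phi_n$. We extend it to $\ZZ^d_n$ by setting $u_n=\ind_{W^1}$ outside $\Om_n$.

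\medskip\noindent
{\bf $\bullet$ The extension has no cost.}
Let $K\subset U$ be compact. We claim that, for large $n$,
\begin{equation}\label{e:energy}
\sum_{e=\langle x,y\rangle\text{ in }K}t(e)\,|u_n(x)-u_n(y)|\leq\phi_n .
\end{equation}
It suffices to show that $u_n(x)=u_n(y)$ for every edge $\langle x,y\rangle$ in $K$
with $y\notin\Om_n$. Since $\Om$ is open, we have $x\notin\Om$. The set
$K\smallsetminus\Om$ is the disjoint union of the two compact sets
$(K\smallsetminus\Om)\cap W^i$. So for large $n$, the cube of radius $1/n$ centred
at $x$ is contained in one of the sets $W^i$. If $x\notin\Om_n$, we are done. If
$x\in\Om_n$, then $x\in\G_n$ and $d_\infty(x,\G)<1/n$. As $W^i\cap\G=\G^i$, this
gives $x\in\G^i_n$, and again $u_n(x)=u_n(y)$.

\medskip\noindent
{\bf $\bullet$ Weak limit.}
After a diagonal extraction, the limit
$$L(\ind_Q\otimes g)=\lim_n n^{-d}\sum_{x\in Q\cap\ZZ^d_n}
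\big(u_n(x)-\tfrac12\big)g[x]$$
exists for all half-open rational boxes $Q$ and all $g\in\cG$. It is additive in
$Q$ and $\QQ$-linear in $g$. By \eqref{e:erg}, its modulus is at most
$\frac12\cL(Q)\EE|g|$. Any finite sum of functions $\ind_Q\otimes g$ can be
rewritten with disjoint boxes, so $L$ extends to a linear form of norm at most
$1/2$ on $L^1(\RR^d\times\cX)$. Hence there is a measurable function
$u:\RR^d\times\cX\to[0,1]$ such that
\begin{equation}\label{e:weak}
n^{-d}\sum_xu_n(x)h(x)g[x]\longrightarrow\int h(x)\,\EE[u(x,\cdot)g]\,dx
\qquad(h\in C_c(\RR^d),\ g\in\cG).
\end{equation}
Here we passed from boxes to continuous functions by uniform approximation.

On a compact subset of $W^1\smallsetminus\ov\Om$, we have $u_n=1$ for large $n$. So
$u=1$ a.e.\ on $(W^1\smallsetminus\Om)\times\cX$, and similarly $u=0$ a.e.\ on
$(W^2\smallsetminus\Om)\times\cX$. Next let $h\in C^\infty_c(U)$ and $g=t_i\ind_B$
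with $B\in\mathcal B$. By \eqref{e:energy},
$$n^{-d}\sum_xh(x)\big(u_n(x+\be_i/n)-u_n(x)\big)g[x]=O(\phi_n/n^d)\longrightarrow0 .$$
By a summation by parts and \eqref{e:weak}, the left-hand side converges to
$\int h\,\EE[uD_i^*g]\,dx=\int h\,\EE[gD_iu]\,dx$. Thus $t_iD_iu=0$ a.e.\ on
$U\times\cX$. After a modification on a null set, the restriction of $u$ to
$U\times\cX$ belongs to $\cU$.

\medskip\noindent
{\bf $\bullet$ Test against streams.}
Let $f=\sum_k\psi_k\sigma^k\in\cT(U)$ with $\sigma^k\in\cS_0$, and set
$s_i(x)=\sum_k\psi_k(x)\sigma^k_i[x]$. Then $|s_i(x)|\leq t_i[x]$. We use
\eqref{e:energy}, a summation by parts and the relations $\sum_iD_i^*\sigma^k_i=0$.
For large $n$, we get
\begin{align*}
\phi_n&\geq\sum_{x,i}s_i(x)\big(u_n(x)-u_n(x+\be_i/n)\big)
=\sum_xu_n(x)\sum_i\big(s_i(x)-s_i(x-\be_i/n)\big)\\
&=\sum_xu_n(x)\sum_{k,i}\big(\psi_k(x)-\psi_k(x-\be_i/n)\big)\,
(\sigma^k_i\circ\theta_{-\be_i})[x].
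\end{align*}
Dividing by $n^{d-1}$ and using \eqref{e:weak}, we obtain
$$\lim\frac{\phi_n}{n^{d-1}}\geq\sum_{k,i}\int\p_i\psi_k\;
\EE\big[u\,(\sigma^k_i\circ\theta_{-\be_i})\big]\,dx=\int\EE[u\,\di f]\,dx .$$
The last equality holds because $\sigma^k_iD_iu=0$. Taking the supremum over $f$,
we see that the limit is at least $J(u)\geq\phi^*$.
\end{proof}

\subsection{Proof of Theorem \ref{t:stat}}

Apply Lemma \ref{l:upper} to some $u\in\cU$ with $J(u)\leq\phi^*+\eps$. By
\eqref{e:erg}, $\phi_n^\delta/n^{d-1}$ is bounded by a sequence which converges,
a.s.\ and in $L^1$, to a constant at most $\phi^*+3\eps$. If $d(\G^1,\G^2)>0$, then
$\phi_n=\phi_n^\delta$, and Proposition \ref{p:lower} completes the proof of the
almost sure convergence.

In general, changing a minimiser on $S_n$ gives
$\phi_n\leq\phi_n^\delta+\sum_{x\in S_n}\sum_{e\ni x}t(e)$. By \eqref{e:Sn},
$$\limsup_n\EE\big[(\phi_n/n^{d-1}-\phi^*)^+\big]\leq3\eps+2m(\delta)\sum_i\EE t_i,$$
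and the right-hand side is arbitrarily small. The negative part goes to $0$ in
$L^1$, by Proposition \ref{p:lower} and dominated convergence. The other
assertions are contained in Proposition \ref{p:ident}.\qed

\section{Independent capacities}\label{s:iid}

From now on the capacities are i.i.d., with $\Lambda(\{+\infty\})<p_c(d)$, and
$\phi_\Om$ is computed with $\nu_\Lambda$. We only estimate probabilities at fixed
$n$, so we may assume that all the capacities come from one i.i.d.\ family
$\omega$ on $\ZZ^d$.

\subsection{Lower deviations}

\begin{lem}\label{l:sprinkle}
Let $X_1,\dots,X_m$ be independent variables with values in $[0,K]$. Let
$X'_j=B_jX_j$, where the $B_j$ are independent Bernoulli variables of parameter
$1-\eta\in\,]0,1[$, independent of $X$. Let $F:[0,K]^m\to\RR$ be non-decreasing and
$1$-Lipschitz in each coordinate. Then, with $\lambda=2\eta/K$,
$$\EE e^{-\lambda F(X)}\leq e^{-\lambda\EE F(X')}.$$
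\end{lem}
\begin{proof}
If $m=1$, the variable $g=F(X)-F(0)$ lies in $[0,K]$. Hence
$e^{-\lambda g}\leq1-\lambda g+\lambda^2g^2/2\leq1-\lambda(1-\eta)g$. The result
follows because $\EE F(X')=F(0)+(1-\eta)\EE g$. For general $m$, we apply this
bound to the last coordinate. We conclude by induction, since
$x\mapsto\EE F(x,X'_m)$ satisfies the same hypotheses as $F$.
\end{proof}

\begin{prop}\label{p:lowdev}
For every $\eps>0$, there are $K,C,c>0$ such that
$$\PP\big[\phi_n(t\wedge K)\leq(\phi_\Om-\eps)n^{d-1}\big]\leq Ce^{-cn^{d-1}}.$$
\end{prop}
\begin{proof}
If $\nu_\Lambda=0$, then $\phi_\Om=0$ and there is nothing to prove. Otherwise
$\nu_\Lambda$ is a norm. Let $t'$ be obtained from $t\wedge K$ by setting each
capacity to $0$ independently with probability $\eta$. Its law $\Lambda'$ converges
weakly to $\Lambda$ as $K\to\infty$ and $\eta\to0$. By Theorem \ref{t:RT}, we can
make $\nu_{\Lambda'}/\nu_\Lambda$ uniformly close to $1$. We fix $K$ and $\eta$ so
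that the min-cut computed with $\nu_{\Lambda'}$ exceeds $\phi_\Om-\eps/2$.

The capacities $t'$ are bounded and i.i.d., and the edges where $t'>0$ form at most
one infinite cluster \cite[section 8.2]{Gr}. Theorem \ref{t:stat} gives
$\EE\phi_n(t')\geq(\phi_\Om-\eps/2)n^{d-1}$ for large $n$. By \eqref{e:flow}, the
flow is non-decreasing and $1$-Lipschitz in each capacity. Lemma \ref{l:sprinkle}
and Markov's inequality bound our probability by $\exp(-\eta\eps n^{d-1}/K)$ for
large $n$.
\end{proof}

Since $\phi_n\geq\phi_n(t\wedge K)$, this proves \eqref{e:exp2}.

\subsection{Clusters of heavy edges}

Let $\cC(x)$ be the set of the vertices joined to $x$ by heavy edges in the whole
lattice, $x$ included. We call these sets clusters. The heavy edges form a
subcritical percolation, so by \cite[Theorem 6.75]{Gr} there is $a>0$ such that
\begin{equation}\label{e:tail}
\EE e^{2a|\cC(0)|}<\infty .
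\end{equation}
For a finite set $S$ and a non-decreasing function $g\geq0$, we have
\begin{equation}\label{e:dom}
\EE\exp\Big(\sum_{\cC\text{ meeting }S}g(|\cC|)\Big)\leq
\Big(\EE e^{g(|\cC(0)|)}\Big)^{|S|}.
\end{equation}
To see this, reveal the clusters of the points of $S$ one after the other. Given
the past, a new cluster is a percolation cluster in the graph from which the
previous clusters have been removed. Its size is therefore stochastically smaller
than $|\cC(0)|$.

Let $\cD$ be the union of the clusters meeting $S_n$. For $\gamma>0$, let $G_n$ be
the event that $|\cD|\leq\gamma n^{d-1}$ and that no cluster outside $\cD$ meets
both $\G^1_n$ and $\G^2_n$. For large $n$, such a cluster would have at least $cn$
vertices, because $d(K^1_\delta,K^2_\delta)>0$. Moreover, \eqref{e:Sn} and
\eqref{e:dom} give, for large $n$,
$$\PP\big[|\cD|>\gamma n^{d-1}\big]\leq
e^{-a\gamma n^{d-1}}\big(\EE e^{a|\cC(0)|}\big)^{m(\delta)n^{d-1}}.$$
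Thus for every $\gamma>0$ we can choose $\delta$ such that
\begin{equation}\label{e:Gn}
\PP[G_n^c]\leq Ce^{-cn}.
\end{equation}

We now define new capacities. For $e=\langle x,y\rangle$, let
$$\wt t(e)=\min\big(t(e),\,2dM|\cC(x)|\big).$$
This does not depend on the choice of the endpoint: $\wt t(e)=t(e)$ if $e$ is
light, and $\cC(x)=\cC(y)$ if $e$ is heavy. By \eqref{e:tail}, $\wt t$ is a family
of stationary integrable capacities.

\begin{lem}\label{l:compare}
On $G_n$, for every $K>0$,
$$\kappa_n+\phi_n(t\wedge K)-dK|\cD|\ \leq\ \phi_n\ \leq\
\kappa_n+\phi_n^\delta(\wt t\,)+2dM|\cD| .$$
\end{lem}
\begin{proof}
All the minimisers below take values in $\{0,1\}$. A function \emph{cuts} an edge
of $\Om_n$ if it takes different values at its endpoints. To \emph{flatten} a
function on a cluster outside $\cD$ means to set it equal to $1$ on this cluster if
the cluster meets $\G^1_n$, and to $0$ otherwise. On $G_n$, this operation respects
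the boundary conditions.

By \eqref{e:flow}, $\phi_n\geq\phi_n(t\wedge K)+\phi_n((t-K)^+)$. Take a minimiser
for the last term and flatten it on every cluster outside $\cD$. The heavy edges
that are still cut lie in $\cD$, and they were cut before. There are at most
$d|\cD|$ of them, so $\kappa_n\leq\phi_n((t-K)^+)+dK|\cD|$. This proves the first
inequality.

Let $u$ be a minimiser for $\phi_n^\delta(\wt t\,)$, and $u'$ a minimiser for
$\kappa_n$. Say that a cluster $\cC$ outside $\cD$ is \emph{marked} if $u$ cuts a
heavy edge $e_\cC$ of $\cC$ with $\wt t(e_\cC)=2dM|\cC|$. We flatten $u$ on the
marked clusters, and we replace it by $u'$ on $\cD$. As $S_n\subset\cD$, the new
function equals $1$ on $\G^1_n$ and $0$ on $\G^2_n$. The edges that it cuts are of
four kinds.
\begin{itemize}
\item[-] Heavy edges in $\cD$. Their total capacity is at most $\kappa_n$.
\item[-] Light edges with an endpoint in $\cD$. Their total capacity is at most
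$2dM|\cD|$.
\item[-] Light edges with an endpoint in a marked cluster $\cC$. For each $\cC$,
their total capacity is at most $2dM|\cC|=\wt t(e_\cC)$.
\item[-] Edges with no endpoint in $\cD$ or in a marked cluster. They are cut by
$u$, they satisfy $t=\wt t$, and they are distinct from the edges $e_\cC$.
\end{itemize}
The last two kinds contribute at most $\phi_n^\delta(\wt t\,)$ in total.
\end{proof}

\subsection{Upper deviations}

\begin{prop}\label{p:updev}
For all $\delta,\eps>0$, we have
$\PP[\phi_n^\delta(\wt t\,)\geq(\phi_\Om+6\eps)n^{d-1}]\leq Ce^{-cn}$.
\end{prop}
\begin{proof}
By \eqref{e:nutilde} and Proposition \ref{p:ident}, there is a non-random $u\in\cU$
such that $J(u)\leq\phi_\Om+\eps$, where $J$ is computed with $\wt t$. We apply
Lemma \ref{l:upper} to $\wt t$ and $u$, with variables $g_{k,i}$ depending on
finitely many edges. For an integer $R$, we split the sum in \eqref{e:upper}
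according to whether $|\cC(x)|\leq R$ or not.

The variables $\wt t_i\,g_{k,i}\ind_{|\cC(0)|\leq R}$ are bounded and depend on
finitely many edges. We divide $\ZZ^d_n$ into a fixed number of translates of a
sublattice, in such a way that the terms are independent on each translate.
Hoeffding's inequality \cite[Theorem 2.8]{BLM} then shows that the first part of
the normalised sum exceeds $\phi_\Om+4\eps$ with probability at most $Ce^{-cn^d}$.

The second part is at most $C_0n^{-d}\sum_{x\in\Om_n}|\cC(x)|\ind_{|\cC(x)|>R}$,
where $C_0$ does not depend on $R$. By \eqref{e:tail}, outside an event of
probability at most $Ce^{-cn}$, all the clusters meeting $\Om_n$ have at most $n$
vertices. In that case
$$\sum_{x\in\Om_n}|\cC(x)|\ind_{|\cC(x)|>R}\leq
\Sigma:=\sum_{\cC\text{ meeting }\Om_n}g(|\cC|),\qquad
g(k)=k\min(k,n)\ind_{k>R}.$$
Let $\lambda=a/n$, so that $\lambda g(k)\leq ak$. Using $e^y\leq1+ye^y$, we get
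$$\EE e^{\lambda g(|\cC(0)|)}\leq1+\lambda\eps_R,\qquad
\eps_R=\EE\big[|\cC(0)|^2e^{a|\cC(0)|}\ind_{|\cC(0)|>R}\big].$$
By \eqref{e:dom} and Markov's inequality,
$$\PP\big[\Sigma\geq\eps_R|\Om_n|+\eps n^d/C_0\big]\leq e^{-a\eps n^{d-1}/C_0}.$$
Since $\eps_R\to0$ as $R\to\infty$, we can choose $R$ such that
$C_0\eps_R|\Om_n|\leq\eps n^d$ for all $n$. The second part is then smaller than
$2\eps$ with probability at least $1-Ce^{-cn}$.
\end{proof}

\subsection{Proofs of Theorems \ref{t:main} and \ref{t:exp}}

Given $\eps>0$, take $K$ from Proposition \ref{p:lowdev}. Then choose $\gamma$ such
that $d(K+2M)\gamma\leq\eps$, and $\delta$ such that \eqref{e:Gn} holds. By Lemma
\ref{l:compare} and Propositions \ref{p:lowdev} and \ref{p:updev},
$$\kappa_n+(\phi_\Om-2\eps)n^{d-1}\leq\phi_n\leq\kappa_n+(\phi_\Om+7\eps)n^{d-1}$$
with probability at least $1-Ce^{-cn}$. This proves \eqref{e:exp1}, and the
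Borel--Cantelli lemma gives the criterion for convergence. If $d(\G^1,\G^2)>0$,
then $\cD$ is empty, so $\kappa_n=0$ on $G_n$. The convergence in Theorem
\ref{t:main} follows. The constant $\phi_\Om$ is finite by Lemma \ref{l:coarea},
and its positivity is settled in section \ref{s:pos}.\qed

\section{Sources and sinks in contact}\label{s:contact}

We prove Theorem \ref{t:contact}.

\subsection{Sufficient conditions}

By Theorem \ref{t:exp}, we have to show that $\kappa_n/n^{d-1}\to0$. We may assume
that $\Lambda(]M,+\infty[)>0$. Let $R_n$ be the number of heavy edges having an
endpoint $x\in\G^1_n$ such that $\cC(x)$ meets $\G^2_n$. These edges meet every
heavy path from $\G^1_n$ to $\G^2_n$, so $\kappa_n$ is at most the sum of their
capacities. Given the set of heavy edges, this sum has the law of
$T_1+\dots+T_{R_n}$, where the $T_j$ are independent copies of a variable $T$
distributed as $t(e)$ given $t(e)>M$.

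Since the contact has order $s$, at most $Ck^dn^s$ points of $\G^1_n$ are within
distance $k/n$ of $\G^2_n$, for every $k\geq1$. Hence
$$\EE R_n\leq C\sum_{k\geq1}k^dn^s\,\PP[|\cC(0)|=k]\leq Cn^s .$$
Fix $\eps>0$ and set $y=\eps n^{d-1}$. Under the hypothesis of (ii), we have
$\EE[T\wedge y]=o(y^{1-s/(d-1)})$. Thus
$$\PP[\kappa_n\geq y]\leq\frac{\EE[\kappa_n\wedge y]}{y}\leq
\frac{\EE R_n\;\EE[T\wedge y]}{y}\longrightarrow0,$$
which proves (ii).

We turn to (i). Let $p=(s+1)/(d-1)$, so that $p\leq2$ and $y^p=\eps^pn^{s+1}$. For
large $n$, we have $R_n\leq n^{s+1/2}$ unless some cluster meeting $\Om_n$ has more
than $(\log n)^2$ vertices. On $G_n$ we also have $R_n\leq2d\gamma n^{d-1}$. So,
for any $\gamma>0$, the inequality
\begin{equation}\label{e:Rn}
R_n\leq\min\big(n^{s+1/2},\,2d\gamma n^{d-1}\big)
\end{equation}
fails with a summable probability. The probability that one of $T_1,\dots,T_{R_n}$
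exceeds $y$ is at most $Cn^s\PP[T>\eps n^{d-1}]$. This is also summable, because
$\EE T^p<\infty$.

Let $Y_j=T_j\ind_{T_j\leq y}$. We condition on a value of $R_n$ satisfying
\eqref{e:Rn}. If $p\geq1$, then $\sum_j\EE Y_j\leq2d\gamma n^{d-1}\EE T$, which is
at most $y$ when $\gamma$ is small. If $p<1$, then
$\sum_j\EE Y_j\leq n^{s+1/2}y^{1-p}\EE T^p$, which is at most $y$ when $n$ is large.
In both cases
$$V:=\sum_j\EE Y_j^2\leq n^{s+1/2}y^{2-p}\EE T^p\leq Cy^2n^{-1/2}.$$
Bennett's inequality \cite[Theorem 2.9]{BLM} implies that
$\PP[\sum_j(Y_j-\EE Y_j)\geq x]\leq(eV/(xy))^{x/y}$ for $x>0$. With $x=4y$, we get
$\PP[\sum_jY_j\geq5y]\leq Cn^{-2}$. Therefore
$\sum_n\PP[\kappa_n\geq5\eps n^{d-1}]<\infty$, which proves (i).

\subsection{Necessity}

\noindent{\bf $\bullet$ Construction of $\G^1$ and $\G^2$.}
Let $\Om=\,]0,1[^d$, so that $\Om_n=[0,1]^d\cap\ZZ^d_n$. Set $\beta=s/(d-1)<1$ and
$$r_j=2^{-j},\qquad m_j=\lceil2^{j\beta}\rceil,\qquad\ell_j=m_jr_j .$$
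Choose $j_0\geq3$ such that $4\sum_{j\geq j_0}\ell_j\leq1/4$. For $j\geq j_0$, we
divide the interval
$[\frac14+4\sum_{i>j}\ell_i,\ \frac14+4\sum_{i\geq j}\ell_i]$ into $m_j$ blocks of
length $4r_j$, called the blocks of generation $j$. For each such block
$[q-r_j,q+3r_j]$, we put
$$]q-r_j,q[\,\times\,]0,\ell_j[^{d-2}\times\{1\}\ \text{ in }\G^1,\qquad
]q+r_j,q+2r_j[\,\times\,]0,\ell_j[^{d-2}\times\{1\}\ \text{ in }\G^2 .$$
The pieces accumulate at a single point, so (H2) holds. A piece of $\G^1$ of
generation $j$ is at distance at least $r_j/2$ from $\G^2$. Hence the points of
$\G^1$ within distance $r$ of $\G^2$ belong to generations with $r_j\leq2r$. They
lie in a $(d-1)$-dimensional cube of side $Cr^{1-\beta}$, which is covered by
$O(r^{-s})$ balls of radius $r$. So the contact has order $s$.

\medskip\noindent{\bf $\bullet$ Edges joining $\G^1_n$ to $\G^2_n$.}
Let $N_n$ be the number of these edges. Let $I_j$ be the set of the $2^{j-1}$
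integers $n$ such that $3/2\leq nr_j<2$. Fix a block of generation $j$ and
$n\in I_j$, and let $k=\lceil nq\rceil$. Suppose that $k-nq\leq1/2$. Then
$$q-r_j<\frac{k-1}n<q\leq\frac kn,\qquad
\frac{k+1}n\leq q+r_j<\frac{k+2}n<q+2r_j .$$
So for every $x'\in[0,\ell_j[^{d-2}\cap\ZZ^{d-2}_n$, the vertex $(k/n,x',1)$ is in
$\G^1_n$ and its neighbour $((k+1)/n,x',1)$ is in $\G^2_n$. There are at least
$m_j^{d-2}$ such points $x'$.

Since $q\in[1/4,1/2]$, the condition $\lceil nq\rceil-nq\leq1/2$ holds for at least
one of any three consecutive integers $n$. Otherwise this quantity would stay in
$]1/2,1[$ while decreasing twice by $q$, which is impossible. Summing over the
blocks, we get
\begin{equation}\label{e:Nn}
\sum_{n\in I_j}N_n\geq\lfloor2^{j-1}/3\rfloor\,m_j^{d-1}\geq c\,2^{j(s+1)}.
\end{equation}

\medskip\noindent{\bf $\bullet$ Conclusion.}
The flow $\phi_n$ is at least the capacity of each of these $N_n$ edges. Once
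rescaled to $\ZZ^d$, they lie at height $n$. So all their capacities, for all $n$,
are independent under both couplings considered in (iii). If
$\int x^{(s+1)/(d-1)}d\Lambda(x)=\infty$, then for every $L>0$, by \eqref{e:Nn},
$$\sum_nN_n\,\PP[t(e)>Ln^{d-1}]\geq
c\sum_{j\geq j_0}2^{j(s+1)}\,\PP[t(e)>L2^{(j+1)(d-1)}]=\infty .$$
By the second Borel--Cantelli lemma, $\limsup_n\phi_n/n^{d-1}=+\infty$ a.s.

Finally, suppose that $\phi_n/n^{d-1}\to\phi_\Om$ in probability, and let
$L=\phi_\Om+1$. Since
$$\PP[\phi_n>Ln^{d-1}]\geq1-\exp\big(-N_n\PP[t(e)>Ln^{d-1}]\big),$$
we have $N_n\PP[t(e)>Ln^{d-1}]\to0$. By \eqref{e:Nn}, each $I_j$ contains an
integer $n_j$ with $N_{n_j}\geq cn_j^s$. The ratios $n_{j+1}/n_j$ are bounded and
the tail of $\Lambda$ is monotone, so $\PP[t(e)>x]=o(x^{-s/(d-1)})$. This proves
(iii).\qed

\begin{rem}
For $s=d-1$, this construction shows that the exponent $d/(d-1)$ cannot be
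lowered. We do not know whether there is a single geometry in which the moment of
order exactly $d/(d-1)$ is necessary.
\end{rem}

\section{Positivity of $\phi_\Om$}\label{s:pos}

\begin{prop}\label{p:pos}
For stationary capacities, if $\nu$ is a norm, then $\phi_\Om>0$.
\end{prop}
\begin{proof}
Suppose that $\phi_\Om=0$. By Proposition \ref{p:ident}, there are non-random
functions $u_m\in\cU$ with $J(u_m)\to0$. Let $u$ be a weak-$*$ limit point of
$(u_m)$ in $L^\infty(U)$. Then $u=1$ a.e.\ on $W^1\smallsetminus\Om$, $u=0$ a.e.\ on
$W^2\smallsetminus\Om$, and
$$\int_Uu\;\EE\sigma\cdot\nabla\psi\,dx=0$$
for all $\sigma\in\cS$ and all $\psi\in C^\infty_c(U,[0,1])$. Since $\nu$ is a
norm, Lemma \ref{l:dual} shows that the vectors $\EE\sigma$ span $\RR^d$. Hence $u$
is a.e.\ constant on the connected component of $U$ which contains $\Om$. This
component contains a ball centred on $\G^1$ and a ball centred on $\G^2$. By (H1),
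both balls meet the complement of $\ov\Om$ in a non-empty open set. The constant
would thus be equal to both $1$ and $0$, a contradiction.
\end{proof}

We can now complete the proofs of Theorems \ref{t:main} and \ref{t:exp}. If
$\Lambda(\{0\})\geq1-p_c(d)$, then $\nu_\Lambda=0$ by Theorem \ref{t:RT}, so
$\phi_\Om=0$. Otherwise, let $\Lambda'$ be the law of $t(e)\wedge1$. By Theorem
\ref{t:RT}, $\nu_{\Lambda'}$ is a norm, and $\nu_{\Lambda'}\leq\nu_\Lambda$.
Proposition \ref{p:pos}, applied to $t\wedge1$, gives $\phi_\Om>0$.

\begin{rem}\label{r:strict}
Here is an example with $\phi^*<\phi_\Om$; see \cite{BCS} for related periodic
media with several phases. In $\ZZ^3$, with indices taken modulo $3$, give
capacity $1$ to the edges of the lines parallel to $\be_i$ on which $z_{i+1}$ is
even and $z_{i+2}$ is odd, for $i=1,2,3$. Give capacity $0$ to all other edges.
These lines are pairwise disjoint. A translation by a uniform element of
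$\{0,1\}^3$ makes the capacities stationary and ergodic. Taking $\chi=0$ and
$\sigma_i=\pm t_i$, we find $\nu(\xi)=|\xi|_1/4$, so $\phi_\Om>0$. Now let
$$\Om=\,]0,1[^3,\qquad\G^1=\{0\}\times\,]\tfrac12,1[\,\times\,]0,1[,\qquad
\G^2=\,]\tfrac12,1[\,\times\{0\}\times\,]0,1[ .$$
For $n\geq3$, no line parallel to an axis meets both $\G^1_n$ and $\G^2_n$. Hence
$\phi_n=0$ and $\phi^*=0$.
\end{rem}

\end{document}
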